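\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\sign}{sign}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}

\title{Continuity of Nonlocal Box Protocols at Tsirelson's Bound}
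\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum strategies win the CHSH game with probability at most about
$0.854$, a value known as Tsirelson's bound. Brassard et al.\ showed
that boxes which win with probability above about $0.908$ make
communication complexity trivial, and asked what happens in between.
Upper bounds in this range have been hard to obtain, because a protocol
may feed the outputs of arbitrarily many boxes into one another and
thereby amplify a very small excess over the quantum value.

In this work, we show that such amplification is limited. Consider
protocols in which the two parties use their boxes in the same order,
with no bound on the number of boxes or on the depth of adaptivity. We
prove that their output correlations are \emph{uniformly continuous} in
the quality of the boxes at Tsirelson's bound. Consequently, for every
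$C$ there is a super-quantum box with which $C$-bit protocols of this
kind compute only functions of classical complexity $O(4^C)$. This rules
out a collapse whose cost stays bounded as the boxes approach
Tsirelson's bound. We do not rule out a collapse whose cost diverges
there, so the original question is not fully resolved.
\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}

Two separated parties can produce stronger correlations with
entanglement than with shared randomness. The ban on signalling would
allow correlations that are stronger still, and a long line of research
seeks a principle that explains why quantum theory stops where it does.
One of the oldest candidates comes from computer science: communication
complexity should not be trivial. We first review what is known about
this principle in the simplest Bell scenario.

\paragraph{Nonlocal Boxes.}
A box takes one input bit from each of Alice and Bob and returns one
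sign to each.

\begin{definition}[Isotropic box]
For $\rho\in[0,1]$, a \emph{$\rho$-box} on inputs $x,y\in\{0,1\}$
returns $(\alpha,\beta)\in\{\pm1\}^2$ with probability
$\frac14\bigl(1+\rho\,\alpha\beta\,(-1)^{xy}\bigr)$.
\end{definition}

A $\rho$-box wins the CHSH game \cite{CHSH69} with probability
$(1+\rho)/2$. The case $\rho=1$ is the box of Popescu and Rohrlich
\cite{PR94}. The $\rho$-box has a quantum implementation if and only if
$\rho\le 1/\sqrt2$ \cite{Tsi80}.

\paragraph{Collapse of Communication Complexity.}
Even with entanglement, the inner product function on $m$-bit inputs
needs $\Omega(m)$ bits of communication \cite{CDNT98}. In contrast, van
Dam \cite{vD13} showed that one bit suffices for every Boolean function
if the parties share enough $1$-boxes. This collapse tolerates noise.

\begin{theorem}[\cite{BBLMTU06}]\label{thm:brassard}
For every $\rho>\sqrt{2/3}$ there is $\gamma>0$ such that the following
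holds. For every Boolean function $F(a,b)$, Alice and Bob can use
$\rho$-boxes and shared randomness, without communicating, to output two
bits whose parity equals $F(a,b)$ with probability at least
$\frac12+\gamma$ on every input.
\end{theorem}

We say that $\rho$-boxes \emph{collapse} communication complexity if
there are constants $C$ and $\gamma>0$ such that every Boolean function
has a protocol with $\rho$-boxes, $C$ bits of communication and success
probability $\frac12+\gamma$.

\begin{problem}[\cite{BBLMTU06}]\label{prob:main}
Do $\rho$-boxes collapse communication complexity for every
$\rho>1/\sqrt2$?
\end{problem}

The difficulty in proving any limitation is that the number of boxes is
unbounded. The Hilbert space argument that works at $\rho=1/\sqrt2$
loses a factor $\sqrt2\rho$ for each box above that value. This loss is
real: it is the source of the violation of information causality found
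by Paw{\l}owski et al.\ \cite{PPKSWZ09}. To our knowledge, it has not
even been excluded that every $\rho>1/\sqrt2$ allows every function to
be computed, in the sense of Theorem~\ref{thm:brassard}, with success
probability $2/3$.

\subsection{Our Results}

We consider \emph{ordered} protocols, in which both parties use their
boxes in the order $1,2,\dots,n$. This restriction was studied by
Kaplan, Kerenidis, Laplante and Roland \cite{KKLR09}. The number $n$ is
unrestricted, and each input to a box may be any function of everything
that the party has seen. The protocols of
\cite{vD13,BBLMTU06,PPKSWZ09,Mor16} are ordered, and so is the
gate-by-gate distributed evaluation of any circuit.

Our main result is that ordered protocols can barely tell slightly
super-quantum boxes from quantum ones.

\begin{theorem}[Continuity]\label{thm:main}
There is a function $\eps(\delta)$ with $\eps(\delta)\to0$ as
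$\delta\to0$ such that the following holds. Let
$|\rho-1/\sqrt2|\le\delta$. In any ordered protocol with at most $C$
bits of communication, replacing all $\rho$-boxes by
$(1/\sqrt2)$-boxes changes the acceptance probability on each input by
at most $2^C\eps(\delta)$.
\end{theorem}

The function $\eps$ does not depend on the number of boxes, the depth of
adaptivity or the length of the inputs. The theorem has the following
consequence for Problem~\ref{prob:main}.

\begin{theorem}[No uniform collapse]\label{thm:collapse}
For all $C\ge1$ and $\gamma>0$ there is $\delta>0$ with the following
property. Suppose that a partial Boolean function $F$ has an ordered
protocol with $C$ bits of communication and success probability
$\frac12+\gamma$, using $\rho$-boxes with $\rho\le1/\sqrt2+\delta$. Then
$F$ has a bounded-error public-coin protocol with $O(4^C/\gamma^2)$ bits
and no boxes.
\end{theorem}

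Thus no fixed pair $(C,\gamma)$ witnesses a collapse by ordered
protocols for all $\rho>1/\sqrt2$. For inner product the bound is
explicit in terms of $\eps$.

\begin{corollary}\label{cor:ip}
An ordered protocol with $C$ bits of communication and $\rho$-boxes,
where $\rho\le1/\sqrt2+\delta$, computes the inner product modulo $2$ of
two uniformly random $m$-bit strings with probability at most
$\frac12+2^{C-1}\bigl(\eps(\delta)+2^{-m/2}\bigr)$.
\end{corollary}

Similarly, a small violation of Tsirelson's bound cannot be turned into
a large violation of the quantum value of another game with few answers,
however many questions it has.

\begin{corollary}\label{cor:games}
In any two-player nonlocal game in which Alice has at most $d$ answers,
an ordered strategy using $\rho$-boxes with $\rho\le1/\sqrt2+\delta$
exceeds the quantum value by at most $\frac12\sqrt d\,\eps(\delta)$.
\end{corollary}

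These results fall short of a negative answer to
Problem~\ref{prob:main} in two respects. First, $\delta$ depends on $C$
and $\gamma$ in Theorem~\ref{thm:collapse}. It remains possible that
every $\rho>1/\sqrt2$ gives a collapse, with constants that degenerate
as $\rho$ decreases to $1/\sqrt2$. Second, we do not treat protocols in
which the parties use the boxes in different orders. We also note that
the proof is by compactness and gives no rate for $\eps(\delta)$.

\subsection{Related Work}

The closest earlier results are barriers for particular kinds of
protocols. Mori \cite{Mor16} showed that three-input majority is the
optimal bias amplifier within a class of adaptive protocols. Shutty,
Wootters and Hayden \cite{SWH20} proved a noise threshold for
\emph{formulas} of noisy AND and XOR gates that matches
Theorem~\ref{thm:brassard}, and conjectured that it extends to circuits.
Those results reach the value $\sqrt{2/3}$ but prescribe the form of the
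protocol. Ours concern a neighborhood of $1/\sqrt2$ and allow every
ordered protocol. Almost quantum correlations do not collapse
communication complexity \cite{NGHA15}, but they obey Tsirelson's bound.
In the other direction, many non-isotropic boxes are known to cause a
collapse \cite{BS09,BBCNP23}.

Beigi and Gohari \cite{BG15} proved that maximal correlation and the
hypercontractivity ribbon are monotone under wirings of boxes.
Lemma~\ref{lem:hyper} is a version of their theorem for ordered wirings.
We use it to bound higher moments of singular vectors that have large
singular values. This technique is used by Brown-Cohen and Raghavendra
\cite[Section~6.2]{BR15} to prove correlation decay under symmetric
operations. The vector representation in Lemma~\ref{lem:vectors} is a
special case of Tsirelson's \cite{Tsi80}, and its conversion to a
classical protocol is standard; see \cite{LS09}.

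\subsection{Technical Overview}

A wiring defines a conditional expectation operator $T$ from functions
of Alice's outputs to functions of Bob's. Let $T_0$ be the operator for
the same wiring with $(1/\sqrt2)$-boxes, and let $M=T-T_0$. We must show
that $M$ has small norm. Each box increases this norm by at most
$\delta$. If the norm is large, then a signal must have passed through a
long chain of boxes with almost no loss. We take a limit of
counterexamples, in which there is no loss at all, and call the top
singular vectors of the limiting operator \emph{extremal}.

A lossless box has a rigid structure. If $\alpha_th$ is extremal, where
$\alpha_t$ is Alice's output from box $t$ and $h$ depends on her earlier
outputs, then her input to that box cuts $h$ into two extremal functions
with disjoint supports. On the other hand, hypercontractivity prevents
extremal functions from having very small support. We therefore study
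the extremal functions of smallest support, which we call \emph{atoms}.

We first look at the end of the martingale expansion of an atom. If it
ended in a stretch of small increments, these increments would
essentially lie inside the support of the atom. Cutting one of them in
two would contradict minimality. So every atom ends with a jump of
positive size.

We then replace the output of the last box by a random sign, or by a
random sign times $(-1)^x$, where $x$ is Alice's input to the box. This
preserves the distribution of $f$ and strictly increases the fourth
moment of $Mf$. Minimality of the support forces this substitution to
turn atoms into disjoint sums of atoms. Maximizing
$\norm{Mf}_4/\norm f_4$ over such sums gives the contradiction. One
further argument is needed, because the last jumps of the atoms in a sum
might cancel.

\section{Background}\label{sec:background}

Alice's outputs form a vector $\alpha\in\{\pm1\}^n$ and Bob's form a
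vector $\beta\in\{\pm1\}^n$. Norms and inner products of real functions
on $\{\pm1\}^n$ refer to the uniform measure. We write $\alpha_{<t}$ for
$(\alpha_1,\dots,\alpha_{t-1})$. On either side, $\Pi_t$ denotes
conditional expectation given the first $t$ coordinates. Every function
has a unique martingale expansion
\[
f=\Pi_0f+\sum_{t=1}^n\alpha_th_t,\qquad h_t=h_t(\alpha_{<t}).
\]

\begin{definition}[Wiring]
A \emph{wiring} of length $n$ consists of functions
$x_t=x_t(\alpha_{<t})$ and $y_t=y_t(\beta_{<t})$ with values in
$\{0,1\}$, for $1\le t\le n$. We put $X_t=(-1)^{x_t}$.
\end{definition}

It costs nothing to let the quality of each box depend on the whole
past.

\begin{definition}[Bias rule]
A \emph{bias rule} is a sequence of functions
$c_t=c_t(\alpha_{<t},\beta_{<t})\in[-1,1]$. It generates
$(\alpha,\beta)$ one coordinate at a time: given the past, the pair
$(\alpha_t,\beta_t)$ has probability $(1+c_t\alpha_t\beta_t)/4$. For a
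given wiring, the rule is \emph{$\delta$-close} if
\[
\Bigl|c_t-\tfrac1{\sqrt2}(-1)^{x_ty_t}\Bigr|\le\delta
\qquad\text{for all $t,\alpha,\beta$.}
\]
\end{definition}

Under any bias rule, each of $\alpha$ and $\beta$ is uniformly
distributed. Put $K_t=\prod_{i\le t}(1+c_i\alpha_i\beta_i)$. The
operator of the rule is
\[
(Tf)(\beta)=\E[f(\alpha)\mid\beta]
=2^{-n}\sum_\alpha K_n(\alpha,\beta)f(\alpha).
\]
Both $T$ and $T^*$ fix the constants and are contractions on every
$L^p$. We write $T_0$ for the operator of the rule
$c_t=(-1)^{x_ty_t}/\sqrt2$, and we set $M=T-T_0$.

\begin{definition}[Ordered protocol]
In an \emph{ordered protocol}, Alice and Bob have inputs from finite
sets, share randomness, and each use boxes $1,\dots,n$ in this order. A
box answers a party as soon as that party supplies an input. Messages
may be interleaved arbitrarily with uses of the boxes. The output is a
function of the transcript and the shared randomness.
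\end{definition}

Private randomness can be absorbed into the shared randomness, and an
unwanted box can be used and ignored. Requiring the output to be
determined by the transcript costs at most one extra bit.

\section{Continuity of Wirings}\label{sec:continuity}

In this section we describe the effect of a single box and state the
operator inequality from which all our results follow.

\subsection{Adding One Box}

\begin{lemma}\label{lem:step}
Fix a wiring and a $\delta$-close rule. The operators $T$, $T_0$ and $M$
commute with every $\Pi_t$, and $M1=0$. If $h=h(\alpha_{<t})$, then
\begin{align}
T_0(\alpha_th)&=\frac{\beta_t}{\sqrt2}
\bigl(\one_{y_t=0}\,T_0h+\one_{y_t=1}\,T_0(X_th)\bigr),\label{eq:step0}\\
M(\alpha_th)&=\frac{\beta_t}{\sqrt2}
\bigl(\one_{y_t=0}\,Mh+\one_{y_t=1}\,M(X_th)\bigr)+e,
\qquad\norm e_2\le\delta\norm h_2.\label{eq:step}
\end{align}
\end{lemma}

\begin{proof}
Suppose $f$ depends only on $\alpha_1,\dots,\alpha_t$. Averaging over
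$\alpha_n,\dots,\alpha_{t+1}$ in turn gives $Tf=\E_\alpha[K_tf]$, where
$\E_\alpha$ is the uniform average. In particular,
\[
T(\alpha_th)=\beta_t\E_\alpha[K_{t-1}c_th].
\]
This is $\beta_t$ times a function of $\beta_{<t}$. So $T$ maps the
$t$th term of a martingale expansion to the $t$th term, and hence
commutes with each $\Pi_t$. Replacing $c_t$ by $(-1)^{x_ty_t}/\sqrt2$ in
the display changes it pointwise by at most $\delta\,T|h|$, and turns it
into
$\beta_t(\one_{y_t=0}Th+\one_{y_t=1}T(X_th))/\sqrt2$. For $T_0$ there is
no error, which gives \eqref{eq:step0}. Subtracting gives
\eqref{eq:step}.
\end{proof}

\subsection{Continuity}

To see why $1/\sqrt2$ is critical, suppose we perturb $\rho$-boxes for
some other value of $\rho$. The analogue of \eqref{eq:step} has $\rho$
in place of $1/\sqrt2$. Since the terms of a martingale expansion are
orthogonal, the norm $\lambda$ of $M$ then satisfies
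$\lambda\le\sqrt2\rho\lambda+\delta$. For $\rho<1/\sqrt2$ this gives
$\lambda=O(\delta)$. At $\rho=1/\sqrt2$ the inequality is vacuous, and
applying it one box at a time gives only $\lambda\le n\delta$. We show
that the dependence on $n$ can nevertheless be removed.

\begin{theorem}[Continuity of wirings]\label{thm:operator}
Let $\eps(\delta)$ be the supremum of $\norm{T-T_0}_{2\to2}$ over all
$n$, all wirings of length $n$ and all $\delta$-close rules. Then
$\eps(\delta)\to0$ as $\delta\to0$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}.

\begin{remark}
The analogous statement is false at every $\rho\in(\sqrt{2/3},1)$. Give
input $0$ to the first $N$ boxes. Then use further $\rho$-boxes and
Theorem~\ref{thm:brassard} to compute whether
$\frac1N\sum_{t\le N}\alpha_t\beta_t$ exceeds $\rho+\delta/2$. If $N$ is
large, raising the bias of the first $N$ boxes by $\delta$ changes the
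correlation of the two output bits by an amount that is bounded below
independently of $\delta$.
\end{remark}

\section{Communication with Noisy Boxes}\label{sec:communication}

We now deduce the results of the introduction from
Theorem~\ref{thm:operator}. Throughout this section, $\eps$ is the
function defined there.

\begin{lemma}\label{lem:transcript}
Fix an ordered protocol, its inputs, its shared randomness and a
transcript $\tau$. There are a wiring and $\{0,1\}$-valued functions
$f(\alpha)$ and $g(\beta)$ such that, for every $\rho$, the probability
of $\tau$ with $\rho$-boxes is $\ip{Tf,g}$, where $T$ is the operator of
the rule $c_t=\rho(-1)^{x_ty_t}$. The functions $f$ and $x_t$ do not
depend on Bob's input, and $g$ and $y_t$ do not depend on Alice's.
\end{lemma}

\begin{proof}
Run Alice's program with box outputs $\alpha$ and with incoming messages
read from $\tau$. Let $x_t$ be her input to box $t$, and let $f$
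indicate that all her messages agree with $\tau$. After a disagreement,
set her remaining box inputs to $0$. Define $y_t$ and $g$ in the same
way. An execution with box outputs $(\alpha,\beta)$ has transcript
$\tau$ exactly when $f(\alpha)g(\beta)=1$. In such an execution, the
first use of box $t$ contributes a factor $\frac12$ to the probability,
and the second contributes
$\frac12(1+\rho\alpha_t\beta_t(-1)^{x_ty_t})$. The product of these
factors is $4^{-n}K_n(\alpha,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix the inputs and the shared randomness. The rule in
Lemma~\ref{lem:transcript} is $\delta$-close, so the probability of each
transcript changes by $|\ip{Mf,g}|\le\eps(\delta)$. There are at most
$2^C$ transcripts.
\end{proof}

\begin{lemma}\label{lem:vectors}
For each wiring of length $n$ there are linear isometries $\phi,\psi$
from $L^2(\{\pm1\}^n)$ into $\mathbb R^{3^n}$ with
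$\ip{T_0f,g}=\ip{\phi f,\psi g}$. The map $\phi$ depends only on the
functions $x_t$, and $\psi$ depends only on the functions $y_t$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Let $\phi',\psi'$ be the maps for the first
$n-1$ boxes, and put
\begin{align*}
\phi(u+\alpha_nh)&=\Bigl(\phi'u,\ \tfrac1{\sqrt2}\phi'h,\
\tfrac1{\sqrt2}\phi'(X_nh)\Bigr),\\
\psi(v+\beta_nw)&=\bigl(\psi'v,\ \psi'(\one_{y_n=0}w),\
\psi'(\one_{y_n=1}w)\bigr).
\end{align*}
These maps are isometries, and the identity follows from
\eqref{eq:step0}.
\end{proof}

A $\rho$-box with $\rho<1/\sqrt2$ is obtained from a $(1/\sqrt2)$-box by
adding local noise. In the next three proofs we may therefore assume
that $|\rho-1/\sqrt2|\le\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Choose $\delta$ with $2^C\eps(\delta)\le\gamma/2$. Let $p(a,b)$ be the
acceptance probability on input $(a,b)$ when the protocol is run with
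$(1/\sqrt2)$-boxes. By Theorem~\ref{thm:main}, on the domain of $F$ the
number $p(a,b)-\frac12$ has the correct sign and absolute value at least
$\gamma/2$.

Apply Lemmas~\ref{lem:transcript} and~\ref{lem:vectors} to each
accepting transcript, take the direct sum, and average over the shared
randomness. This gives $p(a,b)=\ip{U_a,V_b}$ for vectors of squared norm
at most $2^C$. Append the coordinates $1$ and $-\frac12$ respectively,
pad in two new orthogonal directions, and normalize. We obtain unit
vectors, known to Alice and Bob respectively, with inner product
$(p(a,b)-\frac12)/(2^C+1)$. Two unit vectors with inner product $r$ lie
on the same side of a random hyperplane with probability
$\frac12+\frac1\pi\arcsin r$. So Bob can determine the sign of the inner
product from Alice's sides of $O(4^C/\gamma^2)$ public random
hyperplanes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ip}]
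Fix the shared randomness. The probability of a given transcript on
input $(a,b)$ is within $\eps(\delta)$ of $\ip{u_a,v_b}$, for some
vectors of norm at most $1$. The matrix $((-1)^{a\cdot b})$ has spectral
norm $2^{m/2}$, so
$|\E_{a,b}(-1)^{a\cdot b}\ip{u_a,v_b}|\le2^{-m/2}$. Summing over
transcripts, the correlation between the output and the inner product is
at most $2^C(\eps(\delta)+2^{-m/2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:games}]
Fix the questions and the shared randomness, and let $f_1,\dots,f_d$ be
the indicators of Alice's answers. Replacing the boxes by
$(1/\sqrt2)$-boxes gives a quantum strategy. It changes the joint law of
Alice's answer and $\beta$ in total variation by
\[
\tfrac12\sum_i\norm{Mf_i}_1\le\tfrac12\eps(\delta)\sum_i\norm{f_i}_2
\le\tfrac12\sqrt d\,\eps(\delta).\qedhere
\]
\end{proof}

\section{Analytic Background}\label{sec:analytic}

The proof of Theorem~\ref{thm:operator} needs a moment bound for
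approximate singular vectors and a way to pass to the limit.

\subsection{Hypercontractivity and Singular Vectors}

\begin{fact}[Two-point inequality; \cite{Bon70}, {\cite[Section~10.1]{OD14}}]
\label{fact:bonami}
Let $\xi,\zeta$ be uniform signs with $\E[\xi\zeta]=c$. If $p,q\ge1$ and
$(p-1)(q-1)\ge c^2$, then $\E[f(\xi)g(\zeta)]\le\norm f_p\norm g_q$ for
all $f,g:\{\pm1\}\to\mathbb R$.
\end{fact}

\begin{lemma}\label{lem:hyper}
For every wiring and every $\delta$-close rule with $\delta\le1/10$,
\[
\norm{(M^*M)^2f}_6\le16\norm f_2 .
\]
\end{lemma}

\begin{proof}
Consider any bias rule with $c_t^2\le2/3$ throughout, and let
$(p-1)(q-1)\ge2/3$. We claim that
$\E[f(\alpha)g(\beta)]\le\norm f_p\norm g_q$. Given
$(\alpha_1,\beta_1)$, the remaining coordinates follow a rule of the
same kind. By induction on $n$, the conditional expectation is at most
$\norm{f(\alpha_1,\cdot)}_p\norm{g(\beta_1,\cdot)}_q$. The claim now
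follows from Fact~\ref{fact:bonami}.

Since $(1/\sqrt2+1/10)^2<2/3$, duality shows that $T$, $T_0$ and their
adjoints are contractions from $L^{1+r}$ to $L^{1+3r/2}$ for every
$r>0$. Hence $M$ and $M^*$ have norm at most $2$ between these spaces.
Apply this four times starting at $r=1$, and note that $1+(3/2)^4>6$.
\end{proof}

Suppose that $\lambda=\norm M_{2\to2}>0$. Define the \emph{defect} of
$f$ by
\[
D(f)=\norm f_2^2-\lambda^{-2}\norm{Mf}_2^2 .
\]
This is a nonnegative quadratic form. By Lemma~\ref{lem:step}, it is
additive over the terms of the martingale expansion, and
$D(\Pi_0f)=\norm{\Pi_0f}_2^2$.

\begin{lemma}\label{lem:smooth}
If $\delta\le1/10$, then for every $f$ there is $f'$ with
$\norm{f-f'}_2^2\le4D(f)$ and $\norm{f'}_6\le16\lambda^{-4}\norm f_2$.
\end{lemma}

\begin{proof}
Let $S=\lambda^{-2}M^*M$ and $f'=S^2f$. The spectrum of $S$ lies in
$[0,1]$, where $(1-s^2)^2\le4(1-s)$. Since $D(f)=\ip{f,(I-S)f}$, this
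gives the first bound. The second is Lemma~\ref{lem:hyper}.
\end{proof}

\subsection{Ultralimits}\label{sec:ultra}

Fix a nonprincipal ultrafilter $\cU$ on $\mathbb N$. Limits in the index
$k$ are taken along $\cU$, and ``for almost all $k$'' means for all $k$
in some member of $\cU$. We use the following form of diagonalization.

\begin{fact}\label{fact:diagonal}
Given $U_1,U_2,\ldots\in\cU$, there is a function $j(k)$ with
$\lim_kj(k)=\infty$ such that $k\in U_{j(k)}$ for almost all $k$.
\end{fact}

Indeed, let $j(k)$ be the largest $j\le k$ with $k\in U_j$, whenever
there is one.

\paragraph{Limit Random Variables.}
Let $\Omega_k=\{\pm1\}^{n_k}$. Loeb's construction \cite{Loe75} makes
the ultraproduct of the $\Omega_k$ into a probability space with the
following property. Every $L^2$-bounded sequence of functions
$f_k:\Omega_k\to\mathbb R$ has a pointwise ultralimit $f$, which is a
random variable on this space. The joint law of finitely many such
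limits is the weak limit of the joint laws at stage $k$. We identify
random variables that agree almost surely.

Call $(f_k)$ \emph{tame} if $\lim_k\norm{f_k-f_k'}_2=0$ for some
$L^6$-bounded sequence $(f_k')$. Let $\cL$ be the space of limits of
tame sequences. By uniform integrability,
\[
\norm f_2=\lim_k\norm{f_k}_2,\qquad
\norm f_4=\lim_k\norm{f_k'}_4,\qquad
\norm f_6\le\lim_k\norm{f_k'}_6 .
\]
In particular, two tame sequences have the same limit exactly when their
$L^2$ distance tends to zero. It follows that a sequence of operators
that is uniformly bounded on both $L^2$ and $L^6$ induces an operator on
$\cL$. This applies to conditional expectations, and to multiplication
by uniformly bounded functions.

\paragraph{Times.}
A \emph{time} is a sequence $t=(t_k)$ of integers with
$0\le t_k\le n_k$, up to equality for almost all $k$. Times are totally
ordered, and every time $t\ge1$ has a predecessor $t-1$. The operators
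$\Pi_{t_k}$ induce an operator $\Pi_t$ on $\cL$. We call $f$
\emph{$t$-measurable} if $\Pi_tf=f$.

For $t\ge1$, let $\alpha_t$ be the limit of the coordinates
$\alpha_{t_k}$. A $(t-1)$-measurable element is the limit of functions
of $\alpha_{<t_k}$. Hence $\alpha_t$ is a uniform sign independent of
any finite collection of $(t-1)$-measurable elements. Every
$t$-measurable $f$ can be written uniquely as
\begin{equation}\label{eq:jump}
f=u+\alpha_th,\qquad u,h\text{ both }(t-1)\text{-measurable}.
\end{equation}
The same statements hold on Bob's side, with $\beta_t$ in place of
$\alpha_t$.

\section{Continuity at Tsirelson's Bound}\label{sec:proof}

We now prove Theorem~\ref{thm:operator}. Suppose it is false. Then there
are wirings of lengths $n_k$, with $\delta_k$-close rules, such that
$\delta_k\le1/10$, $\delta_k\to0$, and the norms
$\lambda_k=\norm{M_k}_{2\to2}$ are bounded away from zero. We fix this
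sequence for the rest of the section and write $D_k$ for the defect at
stage $k$. From now on,
\[
\lambda=\lim_k\lambda_k\in(0,2],\qquad B=16\lambda^{-4},
\]
and $M$ is the operator on $\cL$ induced by the $M_k$. It commutes with
every $\Pi_t$, and it satisfies $\norm{Mf}_2\le\lambda\norm f_2$ and
$\norm{Mf}_4\le2\norm f_4$. For a time $t\ge1$, we write $X_t$ and $y_t$
for the limits of $X_{t_k}$ and $y_{t_k}$. Both are $(t-1)$-measurable.

\subsection{Extremal Functions}

\begin{definition}
An element $f\in\cL$ is \emph{extremal} if
$\norm{Mf}_2=\lambda\norm f_2$.
\end{definition}

\begin{lemma}\label{lem:extremal}
The extremal functions form a nonzero linear space. They are exactly the
limits of $L^2$-bounded sequences with $\lim_kD_k(f_k)=0$, and every
such sequence is tame. If $f$ is extremal, then
$\norm f_6\le B\norm f_2$, $\Pi_0f=0$, and $\Pi_tf$ is extremal for
every time $t$.
\end{lemma}

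\begin{proof}
The limit of a tame sequence is extremal if and only if
$\lim_kD_k(f_k)=0$. By Lemma~\ref{lem:smooth}, every $L^2$-bounded
sequence with this property is tame, and its limit obeys the $L^6$
bound. Top singular vectors of the $M_k$ give a nonzero example. The
extremal functions form a linear space because they are the null vectors
of a nonnegative quadratic form. The last two assertions follow from the
additivity of $D_k$ and from $D_k(\Pi_0f_k)=\norm{\Pi_0f_k}_2^2$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Fix $m$. For $j=1,2,\dots$, let $\mathbf f^{(j)}$ be an $m$-tuple of
extremal functions of $L^2$ norm at most $1$. There is an $m$-tuple
$\mathbf f$ of extremal functions such that, along a subsequence of $j$,
the laws of $\mathbf f^{(j)}$ and of $M\mathbf f^{(j)}$ converge weakly
to those of $\mathbf f$ and of $M\mathbf f$. All moments of degree at
most $4$ converge as well.
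\end{lemma}

\begin{proof}
By Lemma~\ref{lem:smooth}, we can choose representatives
$\mathbf f^{(j)}_k$ whose components have $L^6$ norm at most $2B$. Their
images under $M_k$ have $L^6$ norm at most $4B$. Pass to a subsequence
of $j$ along which both laws converge, and fix a metric for weak
convergence. Let $U_j\in\cU$ be the set of $k$ for which every component
of $\mathbf f^{(j)}_k$ has defect at most $1/j$, and the laws of
$\mathbf f_k^{(j)}$ and $M_k\mathbf f_k^{(j)}$ are within $1/j$ of their
limits in $k$. Take $j(k)$ from Fact~\ref{fact:diagonal}, and let
$\mathbf f$ be the limit of $\mathbf f_k^{(j(k))}$. It is extremal and
has the required laws. The $L^6$ bounds give convergence of the moments.
\end{proof}

Write $\mu(f)=\Pr[f\ne0]$. We say that $f$ and $g$ are \emph{disjoint}
if $fg=0$. Define
\[
s_*=\inf\{\mu(f): f\text{ is extremal and }f\neq0\}.
\]
By H\"older's inequality, $\norm f_2^2\le\norm f_6^2\,\mu(f)^{2/3}$, and
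so $s_*\ge B^{-3}>0$.

\begin{definition}
An \emph{atom} is an extremal function $f$ with $\mu(f)=s_*$.
\end{definition}

Atoms exist. To see this, apply Lemma~\ref{lem:compact} to a minimizing
sequence of unit vectors. The limit is a unit vector, and $\mu$ is lower
semicontinuous under weak convergence of laws.

The next lemma describes a box that is used without loss.

\begin{lemma}[Lossless boxes]\label{lem:lossless}
Let $t\ge1$ be a time, let $h$ be $(t-1)$-measurable, and suppose that
$\alpha_th$ is extremal.
\begin{enumerate}
\item The functions $h$ and $X_th$ are extremal, their images $Mh$ and
$M(X_th)$ are disjoint, and
\[
M(\alpha_th)=\frac{\beta_t}{\sqrt2}\bigl(Mh+M(X_th)\bigr).
\]
\item The functions $h_\pm=(h\pm X_th)/2$ are extremal, disjoint and of
equal $L^2$ norm. In particular, $\mu(h)\ge2s_*$ if $h\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The error in \eqref{eq:step} vanishes in the limit. Hence
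\[
\lambda^2\norm h_2^2=\norm{M(\alpha_th)}_2^2
=\tfrac12\norm{\one_{y_t=0}Mh}_2^2
+\tfrac12\norm{\one_{y_t=1}M(X_th)}_2^2 .
\]
Each of the two squared norms on the right is at most
$\lambda^2\norm h_2^2$, so both are equal to it. Thus $h$ and $X_th$ are
extremal, $Mh$ vanishes on $\{y_t=1\}$, and $M(X_th)$ vanishes on
$\{y_t=0\}$. This proves the first part.

On the space of extremal functions, $M/\lambda$ is an isometry.
Therefore
\[
\norm{h_+}_2^2-\norm{h_-}_2^2=\ip{h,X_th}
=\lambda^{-2}\ip{Mh,M(X_th)}=0 .
\]
The functions $h_\pm$ are the restrictions of $h$ to $\{X_t=\pm1\}$, so
they are disjoint.
\end{proof}

\subsection{Every Atom Has a Last Jump}

\begin{lemma}\label{lem:lastjump}
For every atom $f$ there is a time $t\ge1$ such that $f$ is
$t$-measurable but not $(t-1)$-measurable.
\end{lemma}

\begin{proof}
Normalize so that $\norm f_2=1$, and let $(f_k)$ be a tame
representative. Consider the set
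\[
V=\{\norm{f-\Pi_tf}_2^2 : t\text{ is a time}\}.
\]
Suppose first that $V$ misses an interval $(0,\eta_0)$ with
$0<\eta_0<1$. Let $t_k$ be the least index with
$\norm{f_k-\Pi_{t_k}f_k}_2^2<\eta_0/2$. Then
$\norm{f-\Pi_tf}_2^2\le\eta_0/2$, so this quantity is zero. Since
$\Pi_0f=0$, we have $t\ge1$. By minimality of $t_k$, we have
$\norm{f-\Pi_{t-1}f}_2^2\ge\eta_0/2$, as required.

It remains to rule out that $V$ contains arbitrarily small positive
numbers. Suppose that it does. Let $\tau>0$, and take a time $t$ with
\[
g=\Pi_tf,\qquad d=f-g,\qquad \eta=\norm d_2^2>0 .
\]
Let $g_k=\Pi_{t_k}f_k$, $d_k=f_k-g_k$ and $A_k=\{|g_k|>\tau\}$. Let $A$
be the event whose indicator is the limit of $\one_{A_k}$. Then
$|g|\ge\tau$ on $A$ and $|g|\le\tau$ on $A^c$. On $A\cap\{f=0\}$ we have
$|d|\ge\tau$, and so
\begin{equation}\label{eq:A}
\Pr[A]\le s_*+\eta/\tau^2 .
\end{equation}

We next show that $d$ is concentrated on $A$. Let
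$N=A^c\cap\{f\ne0\}$. On $N$, either $0<|f|\le2\tau$ or $|d|>\tau$.
Hence
\[
\Pr[N]\le\nu:=\Pr[0<|f|\le2\tau]+\eta/\tau^2 .
\]
Let $\theta$ be the limit of $\sign(g_k)\one_{A_k^c}$. It is
$t$-measurable, so $\E[d\theta]=0$. On $A^c\setminus N$ we have $d=-g$,
and therefore $d\theta=-|d|$. It follows that
\[
\E\bigl[|d|\one_{A^c\setminus N}\bigr]=\E[d\theta\one_N]
\le\E\bigl[|d|\one_N\bigr]\le\sqrt{\eta\nu}.
\]
Thus $\norm{d\one_{A^c}}_1\le2\sqrt{\eta\nu}$. Since $d$ is extremal,
$\norm d_6\le B\sqrt\eta$. Interpolating between $L^1$ and $L^6$ gives
\begin{equation}\label{eq:outside}
\norm{d\one_{A^c}}_2\le(2\sqrt\nu)^{2/5}B^{3/5}\sqrt\eta .
\end{equation}

Fix an integer $j\ge1$. Choosing first $\tau$ and then $\eta\in V$ small
enough, we obtain from \eqref{eq:A} and \eqref{eq:outside} that
$\Pr[A]<s_*+1/j$ and $\norm{d\one_{A^c}}_2^2<\eta/j$. So for almost all
$k$,
\[
\Pr[A_k]<s_*+\frac1j,\qquad
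D_k(d_k)+\norm{d_k\one_{A_k^c}}_2^2<\frac1j\norm{d_k}_2^2 .
\]
Expand $d_k=\sum_{i>t_k}\alpha_ih_i$. The set $A_k$ is determined by the
first $t_k$ coordinates, so all three quadratic terms in the second
inequality are additive over $i$. Hence a single term $\alpha_ih_i$
satisfies the same strict inequality. After rescaling it, we have an
index $i$ and a function $h$ of $\alpha_{<i}$ with
\[
\norm h_2=1,\qquad
D_k(\alpha_ih)+\norm{h\one_{A_k^c}}_2^2<\frac1j .
\]

Now use Fact~\ref{fact:diagonal} to let $j$ tend to infinity with $k$.
By Lemma~\ref{lem:extremal}, in the limit we obtain a time $i\ge1$ and
an $(i-1)$-measurable unit vector $h\in\cL$ such that $\alpha_ih$ is
extremal. Moreover, $h$ vanishes outside an event of probability at most
$s_*$. This contradicts the bound $\mu(h)\ge2s_*$ of
Lemma~\ref{lem:lossless}.
\end{proof}

\subsection{Substitution and Fourth Moments}

Fix a time $t\ge1$. Let $f$ be extremal and $t$-measurable, and write
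$f=u+\alpha_th$ as in \eqref{eq:jump}. For each of the four choices
$\omega\in\{1,-1,X_t,-X_t\}$, define the \emph{substitution at time $t$}
by
\[
f^\omega=u+\omega h .
\]
We write $\avg_\omega$ for the average over the four choices. By
Lemma~\ref{lem:extremal}, both $u$ and $\alpha_th$ are extremal. By
Lemma~\ref{lem:lossless}, each $f^\omega$ is then extremal. The map
$f\mapsto f^\omega$ is linear and fixes $(t-1)$-measurable functions.

\begin{lemma}[Substitution]\label{lem:substitution}
Let $f=u+\alpha_th$ and $g$ be extremal and $t$-measurable.
\begin{enumerate}
\item If $\omega$ is chosen uniformly at random, then
$(f^\omega,g^\omega)$ has the same law as $(f,g)$. In particular, if $f$
and $g$ are disjoint, then so are $f^\omega$ and $g^\omega$ for each
$\omega$.
\item For every $(t-1)$-measurable $w\in\cL$ on Bob's side,
\[
\avg_\omega\E\bigl[w^2(Mf^\omega)^2\bigr]=\E\bigl[w^2(Mf)^2\bigr].
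\]
\item The fourth moments satisfy
\[
\avg_\omega\E\bigl[(Mf^\omega)^4\bigr]
\ge\E\bigl[(Mf)^4\bigr]+\lambda^4\norm h_2^4 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $X_t$ and on the $(t-1)$-measurable coefficients of $f$ and
$g$ in \eqref{eq:jump}. Then both $\alpha_t$ and the value of $\omega$
are uniform signs. This proves the first part.

Let $a=Mu$, $b_0=Mh$, $b_1=M(X_th)$ and $b=b_0+b_1$. These functions are
$(t-1)$-measurable, so $\beta_t$ is independent of $(a,b_0,b_1,w)$. By
Lemma~\ref{lem:lossless}, $b_0b_1=0$ and $Mf=a+\beta_tb/\sqrt2$. The
four functions $Mf^\omega$ are $a\pm b_0$ and $a\pm b_1$. Hence,
pointwise,
\begin{align*}
\E_{\beta_t}(Mf)^2&=a^2+\tfrac12b^2,&
\E_{\beta_t}(Mf)^4&=a^4+3a^2b^2+\tfrac14b^4,\\
\avg_\omega(Mf^\omega)^2&=a^2+\tfrac12b^2,&
\avg_\omega(Mf^\omega)^4&=a^4+3a^2b^2+\tfrac12b^4 .
\end{align*}
The left column gives the second part. The right column gives the third,
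because $\frac14\E b^4\ge\frac14\norm b_2^4=\lambda^4\norm h_2^4$.
\end{proof}

Let $\cA$ be the set of sums of pairwise disjoint atoms, including the
empty sum $0$. Every such decomposition of $f\in\cA$ has exactly
$\mu(f)/s_*$ terms. We call this number the \emph{size} of $f$. It is at
most $1/s_*$.

\begin{lemma}\label{lem:closed}
If $f$ is a sum of pairwise disjoint $t$-measurable atoms, then all four
substitutions $f^\omega$ at time $t$ belong to $\cA$.
\end{lemma}

\begin{proof}
Substitution is linear and preserves disjointness, so it suffices to
treat a single atom $f=u+\alpha_th$. If $h=0$, then $f^\omega=f$.
Otherwise, Lemma~\ref{lem:lossless} gives
\[
2s_*\le\mu(h)\le\Pr[u+h\ne0\text{ or }u-h\ne0]
\le\mu(u+h)+\mu(u-h)=2\mu(f)=2s_* .
\]
So equality holds throughout. It follows that $h_+$ and $h_-$ are atoms,
and that $u+h$ and $u-h$ are disjoint, which means that $u^2=h^2$.

Consequently, for each $\omega$ the supports of $f^\omega$ and
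$f^{-\omega}$ partition $\{h\ne0\}$, an event of probability $2s_*$. If
both functions are nonzero, then both are atoms. Otherwise one of them
is $0$ and the other has the form $\pm2h_+\pm2h_-$. In every case both
lie in $\cA$.
\end{proof}

\subsection{Proof of the Theorem}

To gain anything from a substitution, we need a jump that does not
cancel in the sum.

\begin{definition}
A nonzero $f\in\cA$ is \emph{exposed at time $t\ge1$} if it is a sum of
pairwise disjoint $t$-measurable atoms and is not $(t-1)$-measurable.
\end{definition}

\begin{lemma}\label{lem:exposed}
Every nonzero $f\in\cA$ is exposed at some time.
\end{lemma}

\begin{proof}
We use induction on the size. Size $1$ is Lemma~\ref{lem:lastjump}. Let
$f$ have size at least $2$, and suppose that $f$ is not exposed at any
time. Define
\[
\cS=\{g-g' : g,g'\in\cA,\ gg'=0,\ g+g'=f\},\qquad
\Gamma(v)=\E\Bigl[\bigl((Mv)^2-(Mf)^2\bigr)^2\Bigr].
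\]
Every $v\in\cS$ satisfies $|v|=|f|$, and hence
$\norm{Mv}_4\le2\norm f_4$. So $\Gamma$ is bounded on $\cS$. It is
nonnegative and vanishes at $\pm f$. Since $f$ has size at least $2$,
the set $\cS\setminus\{\pm f\}$ is nonempty, and $\Gamma$ has the same
supremum on this set as on $\cS$. We will show that on this set $\Gamma$
can always be increased by a fixed amount, which is a contradiction.

Let $v=g-g'\in\cS\setminus\{\pm f\}$. Both $g$ and $g'$ are nonzero and
have smaller size than $f$, so both are exposed. Let $t$ be the later of
the two times at which they are exposed. Then $g$, $g'$ and $f$ are sums
of pairwise disjoint $t$-measurable atoms. Since $f$ is not exposed, it
must be $(t-1)$-measurable. At least one of $g,g'$ is not
$(t-1)$-measurable, and $v=2g-f=f-2g'$. Thus $v=u+\alpha_th$ with
$h\ne0$.

Substitute at time $t$. By Lemmas~\ref{lem:substitution}
and~\ref{lem:closed}, the functions $g^\omega$ and $(g')^\omega$ are
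disjoint members of $\cA$, and their sum is $f^\omega=f$. Hence
$v^\omega\in\cS$ for all four $\omega$. The function $Mf$ is
$(t-1)$-measurable. Expanding the square in $\Gamma$ and applying parts
2 and 3 of Lemma~\ref{lem:substitution} to $v$, with $w=Mf$, gives
\[
\avg_\omega\Gamma(v^\omega)\ge\Gamma(v)+\lambda^4\norm h_2^4 .
\]

It remains to bound $\norm h_2$ from below independently of $v$. Since
$u\pm h\in\cS$, we have $|u+h|=|u-h|=|f|$. So $|h|=|f|$ wherever
$h\ne0$. Choose $\tau>0$, depending only on $f$, with
$\Pr[0<|f|\le\tau]\le s_*$. By Lemma~\ref{lem:lossless},
$\mu(h)\ge2s_*$, and so $\norm h_2^2\ge\tau^2s_*$. Some $v^\omega\in\cS$
therefore satisfies
$\Gamma(v^\omega)\ge\Gamma(v)+\lambda^4\tau^4s_*^2$, as promised.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:operator}]
Let
\[
R=\sup_{f\in\cA\setminus\{0\}}\frac{\E[(Mf)^4]}{\E[f^4]}\le16 .
\]
We first check that the supremum is attained. Take a maximizing sequence
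of unit vectors. Sizes are at most $1/s_*$, so we may assume that all
its members have the same size $m$. Apply Lemma~\ref{lem:compact} to the
corresponding $m$-tuples of atoms. Disjointness and the bound
$\mu\le s_*$ are preserved under weak convergence of laws. The limiting
tuple therefore consists of pairwise disjoint functions, each of which
is zero or an atom. Their sum $f$ lies in $\cA$. By convergence of
moments, $f$ is a unit vector and attains $R$.

By Lemma~\ref{lem:exposed}, $f$ is exposed at some time $t$. Write
$f=u+\alpha_th$ with $h\ne0$. By Lemma~\ref{lem:closed}, every
$f^\omega$ lies in $\cA$. Parts 1 and 3 of Lemma~\ref{lem:substitution}
now give
\[
R\E[f^4]=R\avg_\omega\E[(f^\omega)^4]
\ge\avg_\omega\E[(Mf^\omega)^4]
\ge\E[(Mf)^4]+\lambda^4\norm h_2^4>R\E[f^4].
\]
This contradiction shows that the sequence fixed at the start of the
section does not exist. Hence $\eps(\delta)\to0$ as $\delta\to0$.
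\end{proof}

\end{document}
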